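\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cc}{{\bf C}}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\var}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RE}{\operatorname{Re}}

\title[The $1/2$-estimate on strongly $\cc$-linearly convex domains]
{A short proof of the $1/2$-estimate for $\db$ on\\ strongly
$\cc$-linearly convex domains of class $C^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong and Lanzani showed that a bounded, strongly $\mathbf C$-linearly convex
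domain of class $C^{1,1}$ carries a $\bar\partial$-homotopy formula whose
operators gain half a derivative in H\"older-Zygmund spaces. We give a short
proof of their theorem. The geometric input is obtained by translating a pair
of points, and the estimates by cutting the kernels into dyadic pieces according
to the size of the Leray denominator. The argument applies to every $C^{1,1}$
defining function, with no regularization.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $D=\{r<0\}$ is a bounded domain in $\cc^n$, where $r$ is of class
$C^{1,1}$ on a neighborhood $U$ of $\ov D$ and $dr\neq0$ on $\pd D$. Put
\[
\Phi(z,\zeta):=r_\zeta\cdot(\zeta-z)
=\sum_{j=1}^n\frac{\pd r}{\pd\zeta_j}(\zeta)\,(\zeta_j-z_j).
\]
The domain is called \emph{strongly $\cc$-linearly convex} when, for some $c>0$,
\begin{equation}\label{strong}
|\Phi(z,\zeta)|\geq c|\zeta-z|^2,\qquad z\in\ov D,\quad \zeta\in\pd D.
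\end{equation}
Changing $r$ multiplies $\Phi(z,\zeta)$, for $\zeta\in\pd D$, by a positive
continuous function of $\zeta$, so this is a property of $D$.

Our aim is to give short proofs of two theorems of Gong and Lanzani
\cite[Theorems 1.1 and 1.2]{GL}. The first one moves the point $\zeta$ in
\eqref{strong} off the boundary.

\begin{thm}\label{T:geom}
Condition \eqref{strong} is equivalent to each of the following, in which $c$
is some positive constant and $U$ is allowed to shrink:
\begin{alignat}{2}
|\Phi(z,\zeta)|&\geq c|\zeta-z|^2,
 &\qquad& z\in\ov D,\quad\zeta\in U\setminus D;\label{out}\\
|\Phi(z,\zeta)|&\geq c\big(r(\zeta)-r(z)+|\zeta-z|^2\big),
 && z\in\ov D,\quad\zeta\in U\setminus D;\label{full}\\
|\Phi(z,\zeta)|&\geq c|\zeta-z|^2,
 && z,\zeta\in\pd D.\label{bdry}
\end{alignat}
\end{thm}

The second is their main result.

\begin{thm}\label{T:main}
Assume that
\begin{equation}\label{leray}
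\Phi(z,\zeta)\neq0,\qquad z\in D,\quad\zeta\in U\setminus D.
\end{equation}
Then there are linear operators $H_0,\dots,H_n$ such that, with $H_{n+1}=0$,
\begin{alignat}{2}
\var&=\db H_q\var+H_{q+1}\db\var,&\qquad& 1\leq q\leq n,\label{htq}\\
\var&=H_0\var+H_1\db\var,&& q=0,\label{ht0}
\end{alignat}
on $D$, for every $(0,q)$-form $\var$ with $\var,\db\var\in C^1(\ov D)$.
The function $H_0\var$ is holomorphic.

If $D$ is strongly $\cc$-linearly convex, then \eqref{leray} holds for all
small $U$, and the operators can be chosen so that, for every $a>1$,
\begin{align}
|H_q\var|_{\Lambda^{a+1/2}(\ov D)}&\leq C_a|\var|_{\Lambda^a(\ov D)},
\qquad q\geq1,\label{estq}\\
|H_0\var|_{\Lambda^{a}(\ov D)}&\leq C_a|\var|_{\Lambda^a(\ov D)}.\label{est0}
\end{align}
\end{thm}

As in \cite{G}, $\Lambda^s(\ov D)$ denotes the space of restrictions to $\ov D$
of the H\"older-Zygmund class $\Lambda^s(\cc^n)$, with the quotient norm. It is
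the usual H\"older space when $s$ is not an integer. The operators $H_q$, given
in Proposition~\ref{P:hf}, are defined by the same formulas as in \cite{GL}.
There the estimates are obtained for a specially regularized defining function;
here $r$ is arbitrary.

The proof rests on two observations. The first is that if $\zeta\notin D$ is
close to $z\in\ov D$, then the translation that takes $\zeta$ to its nearest
boundary point keeps $z$ in $\ov D$. It also preserves $\zeta-z$, so
\eqref{strong} gives \eqref{full} at once. This replaces the analysis in
\cite[Section 2]{GL}, which compares different defining functions and
determines a sign along $\pd D$ with the help of Hartogs's theorem.

The second concerns the part of a kernel on which $|\Phi|\approx t$. Since
$\Phi$ is affine in $z$, each $z$-derivative of this part costs $1/t$, however
rough $r$ is. Its support in $\zeta$ lies in a box of size $t$ in one complex
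direction and $\sqrt t$ in the others. Taking $t=2^{-j}$ therefore splits the
integral into a series of exactly the kind that characterizes
$\Lambda^s(\ov D)$. One computation gives both \eqref{estq} and \eqref{est0},
for integer and non-integer exponents alike. The estimates use no integration
by parts, weighted norms, Hardy-Littlewood lemma or interpolation, and no
integral over $\pd D$ occurs anywhere. We quote three textbook results, each
stated where it is used: the Bochner-Martinelli-Koppelman formula for compactly
supported forms, Stein's extension theorem, and the dyadic description of
$\Lambda^s(\cc^n)$.

We turn to earlier work. On strongly pseudoconvex domains the gain of $1/2$
goes back to Henkin and Romanov \cite{HR}, and for higher derivatives to Siu
\cite{Siu} and to Lieb and Range \cite{LR}, who brought in an extension
operator $E$. The commutator $[\db,E]$ is due to Peters \cite{P}. Gong \cite{G}
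used it to reach $C^2$ boundaries, by means of a regularized Leray map,
integration by parts and real interpolation; the estimates in \cite{GL} are
deduced from his. Shi and Yao \cite{SY} treated all $a>0$ on strongly
pseudoconvex $C^2$ domains, combining weighted estimates with the decay of
$[\db,E]\var$ at the boundary for Rychkov's extension. We take the use of this
decay from them: Lemma~\ref{L:comm} is an elementary case of their commutator
estimate, for Stein's extension. Yao \cite{Y} has since constructed other
operators, through directional antiderivatives and a parametrix, that gain
$1/2$ for every real exponent on a class of $C^{1,1}$ domains containing those
considered here. His estimates go further than Theorem~\ref{T:main}; what we
offer is a simpler proof, in the range $a>1$ of \cite{GL}. Finally, a
transversal translation is implicit in the graph defining functions of
\cite{GL} and \cite{Y}, and summation over non-isotropic dyadic shells is a
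familiar way to bound such kernels; see for instance \cite{DFF}.

\section{Two consequences of strong $\cc$-linear convexity}\label{S:geom}

We write $w=\zeta-z$ and $d(\zeta)=\dist(\zeta,\pd D)$. After shrinking $U$ and
cutting $r$ off outside it, we may assume that $r$ is defined on $\cc^n$ with a
bounded Lipschitz gradient, that $U=\{\zeta\colon\dist(\zeta,D)<\eta\}$, and that
\begin{equation}\label{rd}
|r_\zeta|\geq c,\qquad r(\zeta)\geq c\,d(\zeta),\qquad\zeta\in U\setminus D.
\end{equation}
The positive constants $c,C$ may change from line to line. In this section they
remain valid when $\eta$ is decreased.

\begin{proof}[Proof of Theorem~\ref{T:geom}]
Clearly \eqref{full} $\Rightarrow$ \eqref{out} $\Rightarrow$ \eqref{bdry}.

\eqref{strong} $\Rightarrow$ \eqref{full}. Let $z\in\ov D$ and
$\zeta\in U\setminus D$. Choose $p\in\pd D$ with $|\zeta-p|=d:=d(\zeta)$, and set
\[
z^*:=z+(p-\zeta)=p-w\in U.
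\]
Suppose first that $|w|\leq\e$, where $\e>0$ is small and independent of $\eta$.
The function $x\mapsto r(x)-r(x-w)$ has gradient at most $C|w|$. Comparing its
values at $p$ and at $\zeta$, we get from \eqref{rd}
\[
-r(z^*)\geq r(\zeta)-r(z)-C|w|d\geq(c-C\e)d\geq0.
\]
So $z^*\in\ov D$, and \eqref{strong} applied to the pair $(z^*,p)$ reads
\[
c|w|^2\leq|r_p\cdot w|\leq|\Phi(z,\zeta)|+C\e d.
\]
By Taylor's formula, $r(\zeta)-r(z)\leq2\RE\Phi(z,\zeta)+C|w|^2$. Hence
\[
r(\zeta)-r(z)+|w|^2\leq C|\Phi(z,\zeta)|+C\e d.
\]
Since $c\,d\leq r(\zeta)-r(z)$, the last term is absorbed by the left side when
$\e$ is small. Fix such an $\e$. If $|w|>\e$ and $\eta<\e/2$, then
\[
|\Phi(z,\zeta)|\geq|\Phi(z,p)|-Cd\geq c\e^2/4-C\eta.
\]
For small $\eta$ this is a positive constant, while the right side of
\eqref{full} is bounded.

\eqref{bdry} $\Rightarrow$ \eqref{strong}. For $n=1$, condition \eqref{strong}
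always holds. Let $n\geq2$, $\zeta\in\pd D$ and $z\in\ov D$, and let $L$ be the
complex hyperplane through $z$ on which $\Phi(\cdot,\zeta)$ is constant. A point
$z'$ of $L\cap\ov D$ farthest from $\zeta$ lies on $\pd D$, because the distance
to $\zeta$ has no local maximum on $L$. Thus
$|\Phi(z,\zeta)|=|\Phi(z',\zeta)|\geq c|\zeta-z'|^2\geq c|\zeta-z|^2$.
\end{proof}

The next lemma contains all the geometry that the estimates require.

\begin{lemma}\label{L:box}
Assume \eqref{full}. For $z\in\ov D$ and $t>0$ let
$S_t(z)=\{\zeta\in U\setminus D\colon|\Phi(z,\zeta)|\leq t\}$. Then
$d(\zeta)\leq Ct$ on $S_t(z)$, and if $\beta=0$ or $0<\beta<2n-2$, then
\[
\int_{S_t(z)}|\zeta-z|^{-\beta}\,dV(\zeta)\leq C_\beta\, t^{\,n+1-\beta/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{full} and \eqref{rd}, $d(\zeta)\leq Ct$ and $|w|\leq C\sqrt t$ on
$S_t(z)$. If $S_t(z)$ is not empty, fix a point $\zeta_0$ in it. For
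$\zeta\in S_t(z)$,
\[
|r_{\zeta_0}\cdot w|\leq|\Phi(z,\zeta)|+C|\zeta-\zeta_0|\,|w|\leq Ct.
\]
As $|r_{\zeta_0}|\geq c$, there are unitary coordinates $w=(w',w_n)$ in which
$S_t(z)$ lies in the box $|w'|\leq C\sqrt t$, $|w_n|\leq Ct$. The integral of
$|w'|^{-\beta}$ over this box is $C_\beta\,t^{(2n-2-\beta)/2}\,t^2$.
\end{proof}

\section{Homotopy formulas and their regularity}\label{S:hom}

Let $|f|_l$ denote the $W^{l,\infty}$ norm of $f$, on $D$ or on $\cc^n$
according to where $f$ is defined. Stein's theorem
\cite[Ch.~VI, \S3, Theorem 5]{St70} provides, for a bounded Lipschitz domain
$D$, a single linear operator $E$ with
\begin{equation}\label{ext}
(Ef)|_D=f,\qquad|Ef|_l\leq C_l|f|_l,\qquad l=0,1,2,\dots.
\end{equation}
Multiplying by a cut-off function, we arrange that every $Ef$ is supported in a
fixed compact set $X\subset U$. We apply $E$ to forms coefficientwise. The
commutator $[\db,E]\var=\db E\var-E\db\var$ then vanishes on $D$ and off $X$.

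\subsection{The homotopy operators}
Let $\theta=\ov w\cdot d\zeta$ and $\pd r=r_\zeta\cdot d\zeta$, and let $\db$
act in both $z$ and $\zeta$. The classical Cauchy-Fantappi\`e kernels are
\begin{gather}
\Om^0=\frac{\theta\wedge(\db\theta)^{n-1}}{(2\pi i)^n|w|^{2n}},\qquad
\Om^1=\frac{\pd r\wedge(\db\pd r)^{n-1}}{(2\pi i)^n\Phi^{n}},\label{Om}\\
\Om^{01}=\sum_{k=1}^{n-1}
\frac{\theta\wedge\pd r\wedge(\db\theta)^{n-1-k}\wedge(\db\pd r)^{k-1}}
{(2\pi i)^n|w|^{2n-2k}\,\Phi^k}.\label{Om01}
\end{gather}
The coefficients of $\db\pd r$ are bounded measurable functions of $\zeta$.
Under \eqref{leray} we can therefore define, for $z\in D$ and a bounded form
$f(\zeta)$ supported in $X$,
\[
Bf=\int_{U}\Om^0\wedge f,\qquad
Kf=\int_{U\setminus D}\Om^{01}\wedge f,\qquad
Pf=\int_{U\setminus D}\Om^1\wedge f.
\]
Only the terms of degree $2n$ in $\zeta$ contribute, and $\cc^n$ has its usual
orientation. The Bochner-Martinelli-Koppelman formula
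\cite[Theorem 11.1.2]{CS} states that
\begin{equation}\label{BM}
f=\db Bf+B\db f
\end{equation}
for smooth $(0,q)$-forms $f$ with compact support. Since $B$ is a convolution
with a locally integrable kernel, mollification extends \eqref{BM} to Lipschitz
$f$. We also need Koppelman's identity. For completeness we include its proof
by contraction, in the manner of Andersson \cite{A}.

\begin{lemma}\label{L:kop}
If $r$ is smooth, then $\db\Om^{01}=\Om^0-\Om^1$ wherever $\Phi\neq0$.
\end{lemma}

\begin{proof}
Put $\omega_0=\theta/(2\pi i|w|^2)$, $\omega_1=\pd r/(2\pi i\Phi)$,
$\sigma_j=\db\omega_j$ and
$\Sigma=\sum_{k=1}^{n-1}\sigma_0^{n-1-k}\wedge\sigma_1^{k-1}$. Since
$\theta\wedge\theta=\pd r\wedge\pd r=0$, we have
$\Om^j=\omega_j\wedge\sigma_j^{n-1}$ and
$\Om^{01}=\omega_0\wedge\omega_1\wedge\Sigma$. Contraction with the holomorphic
field $2\pi i\sum w_\nu\,\pd/\pd\zeta_\nu$ anticommutes with $\db$ and sends
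$\omega_j$ to $1$, so it sends $\sigma_j$ to $0$. If $M$ is a monomial of degree
$n-1$ in $\sigma_0,\sigma_1$, then $\omega_0\wedge\omega_1\wedge M=0$, being of
degree $n+1$ in $d\zeta$. Contracting gives $\omega_1\wedge M=\omega_0\wedge M$.
Therefore
\[
\db\Om^{01}=(\omega_1\wedge\sigma_0-\omega_0\wedge\sigma_1)\wedge\Sigma
=\omega_0\wedge(\sigma_0^{n-1}-\sigma_1^{n-1})=\Om^0-\Om^1.\qedhere
\]
\end{proof}

\begin{prop}\label{P:hf}
Assume \eqref{leray}. For a $(0,q)$-form $\var\in W^{1,\infty}(D)$ define
\[
H_q\var:=BE\var+K[\db,E]\var\quad(q\geq1),\qquad
H_0\var:=P[\db,E]\var\quad(q=0).
\]
Then $H_0\var$ is holomorphic, and \eqref{htq}--\eqref{ht0} hold whenever
$\var,\db\var\in W^{1,\infty}(D)$.
\end{prop}

\begin{proof}
Let $g=[\db,E]\var$. As distributions on $\cc^n$,
$\db g=-\db E\db\var=-[\db,E]\db\var$. Thus $g$ and $\db g$ are bounded, and
they are supported in the compact set $X\setminus D$. We claim that
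\begin{equation}\label{Bg}
Bg=Pg+\db Kg-K\db g\qquad\text{on }D.
\end{equation}
Fix $D'\Subset D$. By \eqref{leray}, $\Phi$ is bounded away from zero on
$D'\times V$ for some neighborhood $V$ of $X\setminus D$. If $r$ is smooth, then
Lemma~\ref{L:kop} gives, on $D'\times V$,
\[
\db(\Om^{01}\wedge g)=(\Om^0-\Om^1)\wedge g+\Om^{01}\wedge\db g.
\]
Integrate in $\zeta$. On the left, the $\db_\zeta$ part integrates to zero
because $g$ has compact support in $V$, and the $\db_z$ part gives $\db Kg$.
This is \eqref{Bg} on $D'$. In general, apply the same argument to the kernels
formed with mollifications of $r$. The first derivatives of these converge
uniformly, so the denominators stay away from zero on $D'\times V$, and the
second derivatives converge boundedly almost everywhere. Dominated convergence
yields \eqref{Bg}.

Now apply \eqref{BM} to $E\var$, and write $\db E\var=E\db\var+g$. On $D$ we
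obtain
\[
\var=\db BE\var+BE\db\var+Bg
=Pg+\db\big(BE\var+Kg\big)+\big(BE\db\var+K[\db,E]\db\var\big).
\]
The kernel $\Om^1$ is holomorphic in $z$ and contains no $d\ov z$. Hence $Pg=0$
if $q\geq1$, and $Pg$ is a holomorphic function if $q=0$. In the latter case
$BE\var=Kg=0$, since $\Om^0$ and $\Om^{01}$ have degree at most $n-1$ and $n-2$,
respectively, in $d\ov\zeta$.
\end{proof}

\subsection{Estimates on strongly $\cc$-linearly convex domains}
Let $s>0$ and let $m>s$ be an integer. A function $f$ belongs to
$\Lambda^s(\cc^n)$ if and only if it can be written as
\begin{equation}\label{dyadic}
f=\sum_{j\geq0}f_j,\qquad|f_j|_l\leq A\,2^{j(l-s)}\quad\text{for }0\leq l\leq m,
\end{equation}
and the infimum of such $A$ is an equivalent norm; see
\cite[Ch.~VI, \S5.3]{St93}. (In one direction take the Littlewood-Paley pieces
of $f$. In the other, sum the bounds $CA\,2^{-js}\min\{1,(2^j|h|)^m\}$ for the
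$m$-th differences of $f_j$ with step $h$.) The same description holds for
$\Lambda^s(\ov D)$: restrict the $f_j$ to $D$ in one direction, and extend them
by \eqref{ext} in the other.

\begin{lemma}\label{L:comm}
If $a>1$, then
$\big|[\db,E]\var(\zeta)\big|\leq C_a|\var|_{\Lambda^a(\ov D)}\,d(\zeta)^{a-1}$
for $\zeta\in U\setminus D$.
\end{lemma}

\begin{proof}
Let $|\var|_{\Lambda^a(\ov D)}=1$, and write $\var=\sum\var_j$ as in
\eqref{dyadic}, with $s=a<m$. The series converges in $W^{1,\infty}(D)$, so
$[\db,E]\var=\sum g_j$ with $g_j=[\db,E]\var_j$. By \eqref{ext},
\[
|g_j|_0\leq C2^{j(1-a)},\qquad|g_j|_{m-1}\leq C2^{j(m-a)}.
\]
Since $g_j$ vanishes on $D$, Taylor's formula at a nearest boundary point gives
$|g_j(\zeta)|\leq C|g_j|_{m-1}\,d^{m-1}$, where $d=d(\zeta)$. As $1<a<m$,
\[
\sum_j|g_j(\zeta)|\leq C\sum_{2^jd\leq1}2^{j(m-a)}d^{m-1}
+C\sum_{2^jd>1}2^{j(1-a)}\leq Cd^{a-1}.\qedhere
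\]
\end{proof}

Let $R$ be an upper bound for $|\Phi|$ and $|w|$ on $U\times U$. Fix
$\chi\in C^\infty(\cc)$ with $\chi(\lambda)=1$ for $|\lambda|\leq R$ and
$\chi(\lambda)=0$ for $|\lambda|\geq2R$, and set
$\chi_j(\lambda)=\chi(2^j\lambda)-\chi(2^{j+1}\lambda)$. Then
$\sum_{j\geq0}\chi_j(\lambda)=1$ for $0<|\lambda|\leq R$. Moreover $\chi_j$ is
supported where $2^{-j-1}R\leq|\lambda|\leq2^{1-j}R$, and its derivatives of
order $l$ are $O(2^{jl})$.

\begin{prop}\label{P:est}
Assume \eqref{full}. Let $\kappa$ be smooth on $\cc^n\setminus\{0\}$ and
homogeneous of degree $-\beta$, where $\beta=0$ or $0<\beta<2n-2$. Let $k$ be a
positive integer and $a>1$, and suppose that $s:=a+n-k-\beta/2$ is positive. If
$f$ is measurable and $|f(\zeta)|\leq d(\zeta)^{a-1}$ on $U\setminus D$, then
\[
u(z):=\int_{U\setminus D}\frac{\kappa(\zeta-z)}{\Phi(z,\zeta)^k}\,
f(\zeta)\,dV(\zeta),\qquad z\in D,
\]
satisfies $|u|_{\Lambda^s(\ov D)}\leq C$, with $C$ independent of $f$.
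\end{prop}

\begin{proof}
We have $u=\sum_{j\geq0}u_j$ on $D$, where
\[
u_j(z)=\int_{U\setminus D}N_j(z,\zeta)f(\zeta)\,dV(\zeta),\qquad
N_j=\chi_j(\Phi)\,\Phi^{-k}\kappa(w).
\]
Put $t=2^{-j}$. On the support of $N_j$ we have $ct\leq|\Phi|\leq2Rt$, and so
$|w|\geq c|\Phi|\geq ct$. Since $\Phi$ is affine in $z$ with bounded
coefficients, $N_j$ is smooth in $z$, and its real derivatives of order $l$
satisfy
\[
|\nabla_z^lN_j|\leq C_l\,t^{-k-l}|w|^{-\beta}.
\]
They vanish unless $\zeta\in S_{2Rt}(z)$. By Lemma~\ref{L:box},
$|f|\leq Ct^{a-1}$ on that set, and
\[
|u_j|_l\leq C_l\;t^{a-1}\cdot t^{-k-l}\cdot t^{\,n+1-\beta/2}
=C_l\,2^{j(l-s)},\qquad l=0,1,2,\dots.
\]
This is \eqref{dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Proposition~\ref{P:hf} gives the first part. Let $D$ be strongly $\cc$-linearly
convex. By Theorem~\ref{T:geom} we may take $U$ so small that \eqref{full}, and
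hence \eqref{leray}, holds. We form $E$ and the $H_q$ on this $U$; they do not
depend on $a$. Let $a>1$, $|\var|_{\Lambda^a(\ov D)}=1$ and $g=[\db,E]\var$.

By \eqref{Om}--\eqref{Om01}, the coefficients of $Pg$ and $Kg$ are finite sums
of integrals of the type in Proposition~\ref{P:est}. In each of them $f$ is a
coefficient of $g$ times a bounded function of $\zeta$, so
$|f|\leq Cd^{a-1}$ by Lemma~\ref{L:comm}. For $Pg$ we have
\[
\kappa=1,\qquad k=n,\qquad\beta=0,\qquad s=a,
\]
which proves \eqref{est0}. For $Kg$ we have
\[
\kappa=\frac{\ov w_\nu}{|w|^{2n-2k}},\qquad1\leq k\leq n-1,\qquad
\beta=2n-2k-1,\qquad s=a+\tfrac12.
\]

To obtain \eqref{estq} it remains to bound $BE\var$. This term gains a full
derivative by the classical Schauder estimate, which in the present notation is
proved as follows. The coefficients of $BE\var$ are linear combinations of
convolutions $b*f$, where $b(x)=\ov x_\nu/|x|^{2n}$ and $f$ is a coefficient of
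$E\var$. By \eqref{ext}, $f=\sum f_j$ as in \eqref{dyadic}, with $s=a$, $m>a+1$
and $A\leq C$. The functions $b_j(x)=\chi_j(|x|)b(x)$ satisfy
$\|\nabla^lb_j\|_{L^1}\leq C_l2^{j(l-1)}$. On $D$,
\[
b*f=\sum_{j\geq0}\Big(f_j*\sum_{i\geq j}b_i+b_j*\sum_{i>j}f_i\Big).
\]
Letting the derivatives fall on $f_j$ and $b_j$, we see that the $j$-th term has
$W^{l,\infty}$ norm at most $C2^{j(l-a-1)}$ for $0\leq l\leq m$. By
\eqref{dyadic}, $BE\var$ is bounded in
$\Lambda^{a+1}(\ov D)\subset\Lambda^{a+1/2}(\ov D)$.
\end{proof}

\end{document}
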